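\documentclass[pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Exact solution and level crossings of a spin-orbit-coupled atom in a trap of finite depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An atom with Raman-induced spin-orbit coupling in a harmonic trap can be solved through its equivalence to the biased quantum Rabi model. We extend the solution to the P\"oschl-Teller trap of arbitrary depth, which has the harmonic trap as its infinitely deep limit. The levels below the continuum are the zeros of a $G$ function generated by a two-term matrix recursion. One tridiagonal determinant gives all degenerate levels and all bound states in the continuum, and leads to an exact count of the level crossings. In contrast with the Rabi model, crossings occur over a whole interval of detunings, and also between states of equal parity.
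\end{abstract}

\maketitle

\section{Introduction}

Raman lasers can couple the spin of a cold atom to its motion \cite{Lin}. Hu and Chen \cite{HC} showed that in a harmonic trap this spin-orbit (SO) coupling gives a Rabi-like model, and they obtained its spectrum from a $G$ function by the methods of Refs.~\cite{Braak,Chen}. Their model is unitarily equivalent to the asymmetric quantum Rabi model, whose spectrum has since been studied in detail. Its elementary (Juddian) eigenstates exist at the zeros of constraint polynomials \cite{Judd,Kus,LB}. Kimoto, Reyes-Bustos and Wakayama proved that degeneracies occur only when the detuning is an integer multiple of the trap frequency, showed that they are all Juddian, and counted them \cite{KRW}. The associated hidden symmetry is now known explicitly \cite{MBB,KD,Li}.

All of this relies on a harmonic trap, whereas real traps have finite depth. Beyond the harmonic case, bound states have been found for the contact potential \cite{JR}, and the ground-state symmetry has been studied in square and double wells \cite{YM}. Kartashov, Konotop and Torner discovered bound states in the continuum and gave some of them in closed form \cite{KKT}. P\"oschl-Teller potentials also appear in Ref.~\cite{Guan}, but there they belong to auxiliary scalar equations for the Rabi model. We know of no smooth anharmonic trap for which the whole point spectrum has been determined with both SO and Raman coupling present.

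In this paper we determine it for the P\"oschl-Teller trap, for every depth, SO strength, Raman coupling and detuning. We obtain a $G$ function, classify the degenerate and the embedded eigenvalues completely, and count the crossings. The harmonic Hamiltonian of Ref.~\cite{HC} and the constraint polynomials of Ref.~\cite{KRW} are recovered as the depth tends to infinity. The main text gives the construction and the results, and the appendix contains the proofs.

\section{The SO-coupled atom in a trap of finite depth}

We take the SO coupling of Ref.~\cite{HC} and a trap $-V_0\sech^2(x/L)$ along the Raman axis. The transverse motion is assumed to separate. In units $\hbar=2m=L=1$, and with $V_0=\Lambda=\lambda(\lambda+1)$, the Hamiltonian is
\begin{equation}
H=(p+k\sigma_z)^2+\frac{\delta}{2}\sigma_z+\frac{\Omega}{2}\sigma_x+V(x),\qquad V=-\Lambda\sech^2x .
\label{H}
\end{equation}
Here $k>0$ is the recoil momentum, $\Omega>0$ the Raman coupling, $\delta$ the real detuning, and $\lambda>0$ is arbitrary. At $\Omega=0$ the levels would be $-(\lambda-n)^2\pm\delta/2$, with integers $0\le n<\lambda$.

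To see the harmonic limit, put
\begin{equation}
x=X/\sqrt\lambda,\qquad k^2=2\lambda g^2,\qquad \delta=2\lambda\delta_R,\qquad \Omega=2\lambda\Omega_R .
\label{scale}
\end{equation}
As $\lambda\to\infty$, the coefficients of $(H+\lambda^2)/2\lambda-g^2$ tend to those of
$\hat a^\dagger\hat a+ig(\hat a^\dagger-\hat a)\sigma_z+(\delta_R\sigma_z+\Omega_R\sigma_x)/2$,
where $\hat a=(X+\partial_X)/\sqrt2$. This is the Rabi-like model of Ref.~\cite{HC}.

Far from the trap, $H-E$ reduces to
\begin{equation}
M(p)=(p+k\sigma_z)^2+\tfrac12(\delta\sigma_z+\Omega\sigma_x)-E .
\end{equation}
The continuum is $[E_c,\infty)$, and $E<E_c$ holds exactly when $\det M(p)$ has no real root. This quartic has no cubic term, so it can be written as
\begin{equation}
\det M(p)=[(p-c)^2+a^2]\,[(p+c)^2+b^2].
\label{fac}
\end{equation}
Comparing coefficients shows that Eq.~(\ref{fac}) is equivalent to
\begin{equation}
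\begin{gathered}
E=c^2-k^2-\tfrac12(a^2+b^2),\qquad k\delta=c\,(b^2-a^2),\\
\Omega^2=(1-c^2/k^2)\,[(a+b)^2+4k^2]\,[(a-b)^2+4k^2].
\end{gathered}
\label{par}
\end{equation}
For $E<E_c$ one can choose $c$ real and $a\ge b>0$. Then $a$ and $b$ are the two decay rates of a bound state. We shall also meet imaginary $c$ and negative $b^2$.

\section{Mapping to a Rabi-like recursion}

Let $\tau=\tanh x$. For $\pi_x=p+k\sigma_z$ we have $\cosh^\lambda\!x\;\pi_x\cosh^{-\lambda}\!x=\pi_x+i\lambda\tau$ and
$(\pi_x+i\lambda\tau)^2=\pi_x^2+2i\lambda\tau\pi_x-\lambda^2+\Lambda\sech^2x$.
The last term cancels the trap, which leaves
\begin{equation}
2\cosh^{\lambda+1}\!x\,(H-E)\cosh^{-\lambda}\!x=e^{x}M(p+i\lambda)+e^{-x}M(p-i\lambda).
\label{map}
\end{equation}
The right side only shifts momenta, by $\pm i$. Given a root $P$ of $\det M$ with $\mathrm{Im}\,P>0$, we therefore take
\begin{equation}
\psi=(2\cosh x)^{-\lambda}\sum_{n=0}^\infty(-1)^nK_n\,e^{iq_nx},\qquad q_n=P-i\lambda+2in .
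\label{series}
\end{equation}
By Eq.~(\ref{map}), $H\psi=E\psi$ holds if the spinors $K_n$ obey
\begin{equation}
M(P+2in)\,K_n=M\big(P+2i(n-1-\lambda)\big)\,K_{n-1},\qquad
K_0=\begin{pmatrix}\Omega/2\\ E-\delta/2-(P+k)^2\end{pmatrix}.
\label{rec}
\end{equation}
This recursion takes the place of the coherent-state recursion of the harmonic trap.

For $E<E_c$ there are two such roots, $P_1$ and $P_2$. For each of them form the four-component vector $r_j=\sum_n(-1)^n(K_n,\;q_nK_n)$, and define the real function
\begin{equation}
G(E)=\frac{\det(r_1,r_2,\bar r_1,\bar r_2)}{|P_1-P_2|^2},
\label{G}
\end{equation}
where the bar denotes complex conjugation.

\begin{theorem}
For $\delta\ne0$ the series $r_j$ converge absolutely at every $E<E_c$, and $E$ is an eigenvalue if and only if $G(E)=0$. Its multiplicity is the corank of the matrix in Eq.~(\ref{G}). The function $G$ extends continuously to $\delta=0$, where its zeros are again exactly the eigenvalues below $E_c$.
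\end{theorem}

Unlike the $G$ function of the Rabi model, this one has no poles, so no exceptional levels need separate treatment.

The analogues of the Juddian states are the solutions for which the series stops after $N+1$ terms. They have the form
\begin{equation}
\psi=e^{icx}\sech^a\!x\;Q(\tanh x),\qquad a=\lambda-N,
\label{judd}
\end{equation}
with $Q$ a spinor polynomial of degree at most $N$. To state when they exist, let $\ell$ run over the $N$ values $a,a+1,\dots,\lambda-1$, and put $e_\ell=\ell(\ell+1)$. Let $\Phi$ be the positive diagonal matrix with entries $e_\ell/(\Lambda-e_\ell)$. Let $W$ be a tridiagonal matrix with
\begin{equation}
W_{\ell\ell}=\frac{a^2+b^2-2e_\ell}{4},\qquad
W_{\ell-1,\ell}W_{\ell,\ell-1}=\frac{(\ell^2-1)(\ell^2-a^2)(\ell^2-b^2)}{4(4\ell^2-1)} .
\label{W}
\end{equation}
The constraint polynomial is
\begin{equation}
\Pi_N=\det\big[k^2+(k^2-c^2)\Phi+W\big],\qquad \Pi_0=1 .
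\label{Pi}
\end{equation}
It depends on the off-diagonal entries of $W$ only through the products in Eq.~(\ref{W}). For $b^2\le a^2$ these are positive, and we take $W$ real and symmetric.

\begin{theorem}
Let $0\le N<\lambda$ be an integer and $a=\lambda-N$. Let $c$ and $b^2$ be any complex numbers that satisfy Eq.~(\ref{par}). Then $H\psi=E\psi$ has a nonzero solution of the form (\ref{judd}) if and only if $\Pi_N=0$.
\end{theorem}

\section{Results and discussions}

Our main result is that these elementary solutions account for every degeneracy and for every eigenvalue in the continuum.

\begin{theorem}
(a) $E$ is a degenerate eigenvalue if and only if there are integers $1\le N\le N'<\lambda$ such that Eq.~(\ref{par}) and $\Pi_N=0$ hold with
\[
a=\lambda-N,\qquad b=\lambda-N',
\]
where either $c$ is real, or $N=N'$ and $c$ is imaginary with $|c|<a$. In that case $E<E_c$, the multiplicity is two, and exactly $N+N'$ eigenvalues (counted with multiplicity) lie below $E$.

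(b) $E\ge E_c$ is an eigenvalue if and only if there is an integer $1\le N<\lambda$ such that Eq.~(\ref{par}) and $\Pi_N=0$ hold with $a=\lambda-N$, $c$ real and $b^2\le0$. Such an eigenvalue is simple, and its eigenfunction is (\ref{judd}).
\end{theorem}

In particular, the two lowest levels are never degenerate. The existence of bound states in the continuum, and the first closed-form examples, are due to Ref.~\cite{KKT}. Part (b) adds a complete list of them for this trap, at any detuning.

We call a degeneracy in part (a) a crossing of type $(N,N')$. The spinless levels $N$ and $N'$ are separated by
\[
\delta_{NN'}=a^2-b^2=(N'-N)(2\lambda-N-N').
\]
For $N<N'$, eliminating $c$ from Eq.~(\ref{par}) places the crossings on an ellipse in the $(\delta,\Omega)$ plane,
\begin{equation}
\frac{\delta^2}{\delta_{NN'}^2}+\frac{\Omega^2}{[(a+b)^2+4k^2]\,[(a-b)^2+4k^2]}=1 .
\label{ellipse}
\end{equation}
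The constraint becomes an $N\times N$ eigenvalue problem for $k^2$,
\begin{equation}
\det\Big\{k^2\big[1+(1-\delta^2/\delta_{NN'}^2)\,\Phi\big]+W\Big\}=0 .
\label{pencil}
\end{equation}

\begin{corollary}
Fix $\lambda$ and $\delta$, and let $1\le N<N'<\lambda$. If $|\delta|<\delta_{NN'}$, exactly $N$ points $(k,\Omega)$ carry a crossing of type $(N,N')$. Otherwise there is none. For $\delta\neq0$, the total number of triples $(k,\Omega,E)$ with $E$ degenerate is
\[
\sum_{1\le N<N'<\lambda,\ \ \delta_{NN'}>|\delta|}N .
\]
At $\delta=0$, the two states of a crossing have the same parity under $\psi(x)\mapsto\sigma_x\psi(-x)$ if $N'-N$ is odd, and opposite parities if it is even.
\end{corollary}

This differs from the harmonic trap in two ways. There, crossings need an integer $\delta_R$ and then fill curves in the $(g,\Omega_R)$ plane \cite{KRW}. Here, for $\lambda>2$, they occur at every detuning in an interval, and for $\delta\ne0$ they are isolated points. Also, levels of equal parity never cross in the Rabi model, because each parity block is a Jacobi matrix with nonzero off-diagonal entries.

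As an example take $\lambda=3$. The only type with $N<N'$ is $(1,2)$. Hence there is no degeneracy for $|\delta|\ge3$, and for $0<|\delta|<3$ there is exactly one, at
\[
k^2=\frac{63}{72-4\delta^2},\qquad \Omega^2=\Big(1-\frac{\delta^2}{9}\Big)(9+4k^2)(1+4k^2).
\]
At $\delta=0$ this gives $k^2=7/8$, $\Omega=15/2$ and $E=-27/8$. With $\sigma_x|\pm\rangle=\pm|\pm\rangle$ and $\sigma_z|\pm\rangle=|\mp\rangle$, the two eigenstates are
\[
\sech^2\!x\,\big(k|+\rangle+i\tanh x\,|-\rangle\big),\qquad
\sech x\,\big[(1+4\sech^2\!x)|+\rangle+4ik\tanh x\,|-\rangle\big].
\]
Both are even, and both can be checked by substitution into Eq.~(\ref{H}).

Finally, consider the deep trap. With the scaling (\ref{scale}) and fixed $g$, $\Omega_R$, $N$ and $N'$, Eq.~(\ref{ellipse}) gives
\begin{equation}
|\delta_R|=(N'-N)\Big[1-\frac{N+N'}{2\lambda}-\frac{\Omega_R^2}{16\lambda g^2}+O(\lambda^{-2})\Big].
\end{equation}
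The integer rule of the harmonic trap is thus the limit in which the ellipse flattens. Its first correction depends on the Raman coupling as well as on the level spacing.

In the same limit $k^2-c^2\to\Omega_R^2/4$. Multiply row $\ell=\lambda-n$ of the matrix in Eq.~(\ref{Pi}) by $2n/\lambda$. The diagonal entries then tend to $4g^2n+\Omega_R^2/4-n(N+N'-2n+1)$, and the off-diagonal products tend to $n(n+1)(N-n)(N'-n)$. This is the constraint determinant of the asymmetric Rabi model \cite{KRW}. For $N=1$ it gives the known condition $4g^2+\Omega_R^2/4=N'$.

\section{Summary}

The exact solvability of the trapped SO-coupled atom extends from the harmonic trap to P\"oschl-Teller traps of any depth. Equation~(\ref{G}) gives the levels below the continuum, and Eq.~(\ref{Pi}) gives all crossings and all embedded eigenvalues. The crossings remain exactly computable at finite depth, although they leave the integer detunings at which the hidden symmetry of the Rabi model exists. These results concern a single atom. Interactions, dynamics and other trap shapes have not been treated.

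\appendix
\section{Derivation of the results}

Write $D=d/dx$ and $z=e^{-2x}$. In the variable $z$, the equation $H\psi=E\psi$ has rational coefficients and three singular points, $z=0,\infty,-1$, all regular. We use the standard Frobenius theory of such points \cite{CL}: local solutions are sums of convergent power series multiplied by powers and logarithms, with leading behavior fixed by the local exponents.

As $x\to\pm\infty$ the leading behaviors are $e^{ipx}$ with $\det M(p)=0$. Let $\mathcal V_\pm$ be the space of solutions that are square integrable near $\pm\infty$. Its dimension is the number of roots with $\pm\mathrm{Im}\,p>0$, which is two for $E<E_c$ and at most one for $E\ge E_c$. The eigenspace is $\mathcal V_+\cap\mathcal V_-$.

\subsection{Pairs of solutions and the $G$ function}

We use the compound-matrix method \cite{NR}. Let $\nabla=D+ik\sigma_z$ and $\langle\psi,\chi\rangle=\psi_\uparrow\chi_\downarrow-\psi_\downarrow\chi_\uparrow$. For two solutions $\psi,\chi$ define
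\[
w=\langle\psi,\chi\rangle,\qquad v=\langle\nabla\psi,\nabla\chi\rangle,\qquad
t_j=\langle\psi,\sigma_j\nabla\chi\rangle-\langle\nabla\psi,\sigma_j\chi\rangle .
\]
We have $\nabla^2\psi=[V-E+(\delta\sigma_z+\Omega\sigma_x)/2]\psi$ and $\langle\sigma_j\psi,\chi\rangle=-\langle\psi,\sigma_j\chi\rangle$. Differentiation gives $w''=2v+2(V-E)w$ and $v'=(V-E)w'-(\delta t_z+\Omega t_x)/2$. Eliminating $v$ and differentiating the $t_j$, we find
\begin{equation}
\begin{gathered}
w'''=4(V-E)w'+2V'w-\delta t_z-\Omega t_x,\\
t_z'=\delta w,\qquad t_x'=\Omega w-2kt_y,\qquad t_y'=2kt_x .
\end{gathered}
\label{six}
\end{equation}
The six quantities $w,w',v,t_j$ are independent linear combinations of the $2\times2$ minors of the Cauchy data of $\psi$ and $\chi$. So the solutions of Eq.~(\ref{six}) form the exterior square of the original solution space. Their exponents at infinity are $i$ times the sums of two roots of $\det M$.

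Let $E<E_c$ and $\rho=-i(P_1+P_2)>0$. The exponent $-\rho$ is simple and has strictly the smallest real part. Hence, up to a factor, exactly one solution of Eq.~(\ref{six}) is $O(e^{-\rho x})$ as $x\to+\infty$. It is the wedge product of a basis of $\mathcal V_+$, and it equals $e^{-\rho x}$ times a power series in $z$.

The leading coefficient of its component $w$ is nonzero, because setting $w=0$ in Eq.~(\ref{six}) leaves only nondecaying $t_j$. When normalized by this coefficient, the solution depends continuously on the parameters, since its Frobenius recursion is never resonant. The same statements hold at $-\infty$.

\emph{Proof of Theorem 1.} If $\delta\ne0$, Eq.~(\ref{par}) gives $c\neq0$, so $P_1$ and $P_2$ have different real parts. Thus $M(P_j+2in)$ is invertible for $n\ge1$. For large $n$, Eq.~(\ref{rec}) reads
\[
K_n=[1-2(\lambda+1)/n+O(n^{-2})]K_{n-1},
\]
so $K_n=O(n^{-2\lambda-2})$. The series (\ref{series}) and its derivative therefore converge on $x\ge0$, and they give a basis $\psi_1,\psi_2$ of $\mathcal V_+$.

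For $\phi_j=(2\cosh x)^\lambda\psi_j$ we have $r_j=(\phi_j(0),-i\phi_j'(0))$. The map $\psi(x)\mapsto\overline{\psi(-x)}$ commutes with $H$, sends $\mathcal V_+$ to $\mathcal V_-$, and sends $r_j$ to $\bar r_j$. Hence $\dim(\mathcal V_+\cap\mathcal V_-)$ is the corank in Eq.~(\ref{G}).

By the form of $K_0$, the solution $\psi_1\wedge\psi_2/(P_1-P_2)$ of Eq.~(\ref{six}) has $w\sim\tfrac12\Omega(2k+i\rho)e^{-\rho x}$. It therefore extends continuously to $\delta=0$, where it is still the nonzero wedge of a basis of $\mathcal V_+$. Up to a constant, $G$ is its wedge product with its mirror image. This proves the last assertion. $\square$

\subsection{Construction of degenerate pairs}

\begin{lemma}
Under the conditions listed in Theorem 3(a), $E<E_c$ is a double eigenvalue. The function $w$ of the two eigenstates has parity $(-1)^{N'-N}$.
\end{lemma}

\emph{Proof.} The roots $c\pm ia$ and $-c\pm ib$ are not real, so $E<E_c$ and $\rho=a+b$. It suffices to find a nonzero solution of Eq.~(\ref{six}) that is $O(e^{-\rho|x|})$ at both ends, since then $\mathcal V_+=\mathcal V_-$.

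Put $S=\sech^2x$. For $\ell=a,a+1,\dots$ let $f_\ell$ be the associated Legendre functions with $f_a=\sech^ax$ and \cite{IH}
\[
f_\ell''=(a^2-e_\ell S)f_\ell,\qquad
(D+\ell\tau)f_\ell=(\ell-a)f_{\ell-1},\qquad
[D-(\ell+1)\tau]f_\ell=-(\ell+1+a)f_{\ell+1}.
\]
Define $h_\ell$ in the same way with $b$ in place of $a$. Since $a-b=N'-N$ is a nonnegative integer, $F_\ell=f_\ell h_\ell$ is defined for all these $\ell$. It is $\sech^\rho x$ times a polynomial in $\tau$ of degree $2\ell-\rho$ and parity $(-1)^{N'-N}$. In particular the $F_\ell$ are linearly independent.

Multiplying the ladder relations for $f_\ell$ and $h_\ell$ gives
\begin{align*}
(\ell-a)(\ell-b)F_{\ell-1}&=f_\ell'h_\ell'+\ell\tau F_\ell'+\ell^2\tau^2F_\ell,\\
(\ell+1+a)(\ell+1+b)F_{\ell+1}&=f_\ell'h_\ell'-(\ell+1)\tau F_\ell'+(\ell+1)^2\tau^2F_\ell .
\end{align*}
Also $F_\ell''=2f_\ell'h_\ell'+(a^2+b^2-2e_\ell S)F_\ell$. Eliminating $f_\ell'h_\ell'$ and $\tau F_\ell'$, we obtain
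\begin{equation}
\frac{F_\ell''}{4}=W_{\ell\ell}F_\ell+
\frac{(\ell+1)(\ell-a)(\ell-b)F_{\ell-1}+\ell(\ell+1+a)(\ell+1+b)F_{\ell+1}}{2(2\ell+1)} .
\label{tri}
\end{equation}
Thus $D^2/4$ is tridiagonal in this basis, with the off-diagonal products of Eq.~(\ref{W}).

For $a\ne b$, the antiderivative $D^{-1}F_\ell=(f_\ell'h_\ell-f_\ell h_\ell')/(a^2-b^2)$ is also $O(e^{-\rho|x|})$ at both ends. For $a=b$ we have $\delta=0$, and all terms containing $D^{-1}$ below are absent. Differentiating the expression for $F_\ell''$ once more gives
\begin{equation}
\mathcal AF_\ell=-e_\ell\,\mathcal BF_\ell,\qquad
\mathcal A=D^3-2(a^2+b^2)D+(a^2-b^2)^2D^{-1},\qquad
\mathcal B=4SD+2S'.
\label{AB}
\end{equation}

Now take $y=\sum_{\ell=a}^{\lambda-1}y_\ell F_\ell$ and set
\[
w=y''+4k^2y,\qquad t_x=\Omega y',\qquad t_y=2k\Omega y,\qquad t_z=\delta D^{-1}w .
\]
The last three equations in (\ref{six}) then hold. Equation~(\ref{par}) implies the polynomial identity
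\[
(s^2+4Es+\delta^2)(s+4k^2)+\Omega^2s=[s^2-2(a^2+b^2)s+(a^2-b^2)^2](s+4c^2),
\]
as one sees from the coefficient of $s^2$ and the values at $s=0$ and $s=-4k^2$. With $s=D^2$, this turns the first equation in (\ref{six}) into
\[
\mathcal A(D^2+4c^2)y=-\Lambda\,\mathcal B(D^2+4k^2)y .
\]
Expand $y''=\sum_{\ell=a}^{\lambda}(y'')_\ell F_\ell$ by Eq.~(\ref{tri}). By Eq.~(\ref{AB}), the equation holds if
\[
(\Lambda-e_\ell)(y'')_\ell+4(\Lambda k^2-e_\ell c^2)y_\ell=0,\qquad \ell=a,\dots,\lambda .
\]
The condition for $\ell=\lambda$ is automatic, because $e_\lambda=\Lambda$ and $y_\lambda=0$. After division by $4(\Lambda-e_\ell)$, the other $N$ conditions have determinant $\Pi_N=0$. So a nonzero $y$ exists. The resulting solution of Eq.~(\ref{six}) has the required decay, and $w$ has the stated parity. $\square$

\subsection{Termination of the series}

\begin{lemma}
Suppose $\mathcal V_+=\mathcal V_-\ne0$, and let $P$ be a root of $\det M$ with the largest imaginary part. Then there is a nonzero solution (\ref{judd}) with $0\le N<\lambda$ and $P=c+ia$, and Eq.~(\ref{fac}) holds with these $a$ and $c$. If $E\geq E_c$, then $c$ is real and $b^2\le0$. If $E<E_c$, then $b=\lambda-N'$ with an integer $N\le N'<\lambda$, and either $c$ is real, or $N=N'$ and $c$ is imaginary with $|c|<a$.
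\end{lemma}

\emph{Proof.} Call the common space $\mathcal V$. Continuation around $z=0$ preserves $\mathcal V_+$, and continuation around $z=\infty$ preserves $\mathcal V_-$. These two loops generate the fundamental group of the thrice-punctured sphere, so every loop preserves $\mathcal V$.

Near $z=-1$ put $\xi=x-i\pi/2$. Then $V=\Lambda/\xi^2+O(1)$, and the local exponents are $-\lambda$ and $\lambda+1$, each occurring twice. Consequently:
\begin{itemize}
\item the limit $A(\psi)=\lim_{\xi\to0}\xi^\lambda\psi$ exists for every solution;
\item $A(\psi)=0$ implies $\psi=O(\xi^{\lambda+1})$;
\item a circuit around $\xi=0$ multiplies $A(\psi)$ by $e^{-2\pi i\lambda}$.
\end{itemize}

First let $E\ge E_c$. Then $\mathcal V$ is spanned by one solution $\psi$. The only nonreal roots are $c\pm ia$ with $c$ real, so $b^2\le0$. The function $Q=e^{-icx}\cosh^a\!x\,\psi$ is holomorphic at $z=0$ and at $z=\infty$. It is therefore single valued, with at most a pole at $z=-1$. If $A(\psi)=0$, then $Q$ vanishes at $z=-1$, and $Q\equiv0$ by Liouville's theorem. So $A(\psi)\ne0$ and $Q$ has exact order $\xi^{a-\lambda}$. Hence $N=\lambda-a$ is a nonnegative integer, and $Q$ is a polynomial of degree $N$ in $\tau=(1-z)/(1+z)$.

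Now let $E<E_c$, and form $w\not\equiv0$ from a basis of $\mathcal V$. In the same way, $w\cosh^\rho x$ is holomorphic on the sphere except for at most a pole at $z=-1$. If $A$ had a kernel on $\mathcal V$, then $w=O(\xi^{\lambda+1}\xi^{-\lambda})$, and Liouville's theorem would give $w\equiv0$. Thus $A$ is injective on $\mathcal V$. This has two consequences. First, $w$ has exact order $\xi^{-2\lambda}$, so $2\lambda-\rho$ is an integer. Second, the circuit around $z=-1$ acts on $\mathcal V$ as the scalar $e^{-2\pi i\lambda}$. Hence $(1+z)^\lambda\psi$ is holomorphic at $z=-1$ for every $\psi\in\mathcal V$.

For our root $P$, the matrices $M(P+2in)$ are invertible for $n\geq1$, so the series (\ref{series}) defines an element $\psi$ of $\mathcal V$. The function
\[
\sum_n(-z)^nK_n=(1+z)^\lambda e^{-iPx}\psi
\]
then has no singularity in the finite plane. It grows at most like a power, so it is a polynomial, of degree $N$ say. Putting $a=\lambda-N$ and $c=P-ia$ gives the form (\ref{judd}).

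Equation~(\ref{rec}) at $n=N+1$ shows that $P_-=P-2ia$ is a root, so Eq.~(\ref{fac}) holds. This root governs $\psi$ as $x\to-\infty$, so $\mathrm{Im}\,P_-<0$ and $a>0$. There are two cases.
\begin{itemize}
\item If $P_-=\bar P$, then $c$ is real, and the other roots are $-c\pm ib$ with $0<b\le a$.
\item Otherwise $\bar P_-$ is the second root in the upper half plane, and it has the same real part as $P$. The four roots sum to zero, so all are imaginary. Then $c$ is imaginary, $|c|<a$ and $b=a$.
\end{itemize}
In both cases $\rho=a+b$, so $N'=\lambda-b$ is an integer with $N\le N'<\lambda$. $\square$

\subsection{The constraint determinant}

\begin{lemma}
If $a>0$ and $b^2\le a^2$, then $W$ is negative definite.
\end{lemma}

\emph{Proof.} Put $s_\ell=[(\ell^2-a^2)(\ell^2-b^2)]^{1/2}$, so that $s_\ell\le\ell^2-(a^2+b^2)/2$. The matrix $W$ is similar to the tridiagonal matrix with the same diagonal and with the entries
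\[
\frac{(\ell+1)s_\ell}{2(2\ell+1)},\qquad \frac{\ell\, s_{\ell+1}}{2(2\ell+1)}
\]
to the left and right of it in row $\ell$. By the bound on $s_\ell$, these two entries sum to at most $-W_{\ell\ell}$. In the last row the second entry is missing, so the inequality is strict. Gershgorin's theorem shows that no eigenvalue is positive. An irreducible, diagonally dominant matrix with one strictly dominant row is nonsingular \cite{HJ}, so no eigenvalue is zero. $\square$

\emph{Proof of Theorem 2.} Let $\partial=d/d\tau$ and
\[
\Gamma=c+k\sigma_z,\qquad \mu=2k+\frac{b^2-a^2}{2k},\qquad
T=(1-\tau^2)\partial^2-2(a+1)\tau\partial+\Lambda-a(a+1).
\]
Since $\Omega\ne0$, Eq.~(\ref{par}) gives $c^2\neq k^2$, so $\Gamma$ is invertible. Define $\Sigma$ by $2ia\Gamma\Sigma=\mu\Gamma\sigma_z+\Omega\sigma_x/2$. The last relation in Eq.~(\ref{par}) can be written $\Omega^2=4(k^2-c^2)(\mu^2+4a^2)$. It follows that
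\[
\Sigma^2=1,\qquad \tr\Sigma=0,\qquad \tr(\Gamma\Sigma)=\mu k/(ia).
\]

Equation~(\ref{par}) also gives $\Gamma^2-a^2-E+\delta\sigma_z/2=\mu\Gamma\sigma_z$. Substituting Eq.~(\ref{judd}) into $H\psi=E\psi$ therefore yields
\[
(1-\tau^2)(T+2i\Gamma\partial)Q=2ia\Gamma(\Sigma+\tau)Q .
\]
Evaluating at $\tau=\pm1$ shows that $Q=(\tau-\Sigma)R$, with $R$ a polynomial of degree below $N$. This excludes $N=0$. For $N\ge1$ the equation becomes
\begin{equation}
T(\tau-\Sigma)R+2i\Gamma\,[(\tau-\Sigma)\partial+1+a]R=0 .
\label{R}
\end{equation}

We have $T\tau^n=(\Lambda-e_{a+n})\tau^n+n(n-1)\tau^{n-2}$ and $e_{a+N}=\Lambda$. Hence the operators
\[
X_\pm=T(\tau\mp1)\,[(\tau\mp1)\partial+1+a]^{-1}
\]
act on the $N$-dimensional space of polynomials of degree below $N$. In the eigenbasis of $\Sigma$ we have $2i\Gamma_{11}=2ic+\mu k/a$ and $2i\Gamma_{22}=2ic-\mu k/a$. The off-diagonal blocks of the system are scalars. So Eq.~(\ref{R}) has a nonzero solution exactly when
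\[
\tilde\Pi_N=\det\Big[X_+X_-+2ic(X_++X_-)-\frac{\mu k}{a}(X_+-X_-)+4(k^2-c^2)\Big]
\]
vanishes. This is a polynomial in $k^2$, $c$ and $b^2$, with coefficients rational in $\lambda$.

To find its leading coefficient in $k^2$, note that
\[
(\tau\mp1)[(\tau\mp1)\partial+1+a]^{-1}\tau^n=\frac{\tau^{n+1}}{n+1+a}\mp\frac{a\,\tau^n}{e_{a+n}}+\text{lower powers}.
\]
Thus $X_+-X_-$ is triangular, with diagonal entries $-2a(\Lambda-e_\ell)/e_\ell$. The coefficient of $k^{2N}$ in $\tilde\Pi_N$ is therefore $\prod_\ell4\Lambda/e_\ell$. In $\Pi_N$ it is $\prod_\ell\Lambda/(\Lambda-e_\ell)$. It remains to prove that
\begin{equation}
\tilde\Pi_N=\Pi_N\prod_{\ell=a}^{\lambda-1}\frac{4(\Lambda-e_\ell)}{e_\ell}.
\label{id}
\end{equation}

Choose an integer $N'\ge N$, any $\lambda>N'$, and $b=\lambda-N'$. At $c=0$, the roots $k^2$ of $\Pi_N$ are the eigenvalues of $-(1+\Phi)^{-1/2}W(1+\Phi)^{-1/2}$. They are positive by Lemma 3. They are simple because the matrix is symmetric and tridiagonal with nonzero off-diagonal entries. So for small $c>0$ there are $N$ distinct roots $k^2>c^2$.

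Each root defines $\delta$, $\Omega>0$ and $E$ through Eq.~(\ref{par}), and $E$ is degenerate by Lemma 1. Apply Lemma 2 with $P=c+ia$. The only root in the lower half plane with the same real part is $c-ia$, so the lemma gives a solution (\ref{judd}) with these same $c$ and $a$. Thus $\tilde\Pi_N$ vanishes at all $N$ roots, and Eq.~(\ref{id}) holds for these $\lambda$, $b$ and $c$.

Both sides are polynomial in $c$ and rational in $\lambda$, so the identity holds for all $c$ and $\lambda$ when $b=\lambda-N'$. As $N'$ varies, $b^2$ takes infinitely many values. The identity therefore holds for all $b^2$. $\square$

\subsection{Classification and counting}

\emph{Proof of Theorem 3.} A degenerate eigenvalue requires $E<E_c$ and $\mathcal V_+=\mathcal V_-$. An eigenvalue $E\ge E_c$ requires $\mathcal V_+=\mathcal V_-$ of dimension one. In both cases Lemma 2 and Theorem 2 give the stated conditions, with $N\ge1$ because $\Pi_0=1$. The converse in (a) is Lemma 1. In (b), Theorem 2 provides a square-integrable solution, and $b^2\le0$ gives a real root of $\det M$, so $E\ge E_c$.

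It remains to count the levels below a crossing. Put $\theta=k^2-c^2>0$. The constraint says that $k^2$ is an eigenvalue of $-W-\theta\Phi$. Follow this eigenvalue as $\theta$ decreases to zero. Both $k^2$ and $c^2=k^2-\theta$ increase, so the conditions in (a) persist while $\theta>0$.

The path ends at $\Omega=0$, $|\delta|=a^2-b^2$ and $E=-(a^2+b^2)/2=E_c-b^2$. There $E$ is level $N$ of the upper spin ladder and level $N'$ of the lower one, so $N+N'$ levels lie below it. Along the whole path, $E$ is an isolated eigenvalue of multiplicity exactly two. The number of eigenvalues below it therefore cannot change. $\square$

\emph{Proof of Corollary 1.} For $N<N'$, Eq.~(\ref{par}) gives $c/k=-\delta/\delta_{NN'}$. So $\Omega>0$ is equivalent to $|\delta|<\delta_{NN'}$, and the constraint is Eq.~(\ref{pencil}). The diagonal matrix multiplying $k^2$ there is positive. By Lemma 3 and the argument used above at $c=0$, there are $N$ distinct positive roots $k^2$. Each fixes $\Omega$ and $E$.

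If $\delta\ne0$, Eq.~(\ref{par}) excludes $N=N'$. The roots of $\det M$ then determine $a>b$, so different types give different triples $(k,\Omega,E)$.

At $\delta=0$, the parity operation replaces $w(x)$ by $-w(-x)$. By Lemma 1, its determinant on the eigenspace is $(-1)^{N'-N+1}$, which proves the last assertion. $\square$

\begin{thebibliography}{99}
\bibitem{Lin} Y.-J. Lin, K. Jim\'enez-Garc\'{\i}a, and I. B. Spielman, Nature \textbf{471}, 83 (2011).
\bibitem{HC} H. Hu and S. Chen, arXiv:1302.5933.
\bibitem{Braak} D. Braak, Phys. Rev. Lett. \textbf{107}, 100401 (2011).
\bibitem{Chen} Q.-H. Chen, C. Wang, S. He, T. Liu, and K.-L. Wang, Phys. Rev. A \textbf{86}, 023822 (2012).
\bibitem{Judd} B. R. Judd, J. Phys. C \textbf{12}, 1685 (1979).
\bibitem{Kus} M. Ku\'s, J. Math. Phys. \textbf{26}, 2792 (1985).
\bibitem{LB} Z.-M. Li and M. T. Batchelor, J. Phys. A \textbf{48}, 454005 (2015).
\bibitem{KRW} K. Kimoto, C. Reyes-Bustos, and M. Wakayama, Int. Math. Res. Not. \textbf{2021}, 9458 (2021); arXiv:1712.04152.
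\bibitem{MBB} V. V. Mangazeev, M. T. Batchelor, and V. V. Bazhanov, J. Phys. A \textbf{54}, 12LT01 (2021).
\bibitem{KD} M. Kollar and A. Dutta, arXiv:2611.12859.
\bibitem{Li} Z.-M. Li, Z.-C. Liu, L.-J. Li, X. Zou, J.-X. Fu, X. Lu, and M. T. Batchelor, arXiv:2611.28677.
\bibitem{JR} R. Jur\v{s}\.{e}nas and J. Ruseckas, arXiv:1305.2316.
\bibitem{YM} Y. Yanay and E. J. Mueller, arXiv:1111.0578.
\bibitem{KKT} Y. V. Kartashov, V. V. Konotop, and L. Torner, Phys. Rev. A \textbf{96}, 033619 (2017).
\bibitem{Guan} K.-L. Guan, Z.-M. Li, C. Dunning, and M. T. Batchelor, arXiv:1804.03878.
\bibitem{CL} E. A. Coddington and N. Levinson, \emph{Theory of Ordinary Differential Equations} (McGraw-Hill, 1955), Chap.~4.
\bibitem{NR} B. S. Ng and W. H. Reid, J. Comput. Phys. \textbf{30}, 125 (1979).
\bibitem{IH} L. Infeld and T. E. Hull, Rev. Mod. Phys. \textbf{23}, 21 (1951).
\bibitem{HJ} R. A. Horn and C. R. Johnson, \emph{Matrix Analysis}, 2nd ed. (Cambridge University Press, 2013), Secs.~6.1 and 6.2.
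\end{thebibliography}

\end{document}
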